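# Splitting infinity in a random environment: a de Finetti game whose equilibria require local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ players who extract a common resource using singular controls. The drift of the stock is asymptotically linear, and the price and growth rate are driven by an exogenous diffusion on a compact manifold. Two numbers $r_0\le r_1$, the lowest expected rate of return and a principal eigenvalue, decide whether the players can avoid immediate depletion. If the environment has dimension at least two, a non-trivial Markovian equilibrium exists if and only if the discount rate satisfies $r<r_1$, which is exactly when the one-player value is infinite. Equilibria in classical extraction rates of linear growth exist for $r<r_0$, but disappear for almost every $r\in(r_0,r_1)$. In that range the players must extract according to a local time of the environment, although all data are smooth. To prove this we show that every equilibrium in rates is symmetric, and that its value is asymptotically proportional to the stock along a sequence of scales. A case study shows that an infinite one-player value is no longer sufficient when the price is unbounded.

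## 1 Introduction

Let $W$ be a one-dimensional Wiener process. Let $Y$, the *environment*, be an independent non-degenerate diffusion with generator $L$ on a compact connected $d$-dimensional manifold $M$ without boundary, for example a torus. A stock $X$ is exploited by $N\ge2$ players and evolves as

$$dX_t=\mu(X_t,Y_t)\,dt+\sigma(X_t,Y_t)\,dW_t-\sum_{i=1}^N dD^i_t,\qquad (X_{0-},Y_0)=(x,y),\tag{1}$$

until it is absorbed at $\tau:=\inf\{t:X_t=0\}$. The non-decreasing process $D^i$ is the cumulative extraction of player $i$. Given a price function $g>0$ and a discount rate $r>0$, this player receives

$$\mathbb E_{x,y}\int_{[0,\tau]}e^{-rt}g(Y_t)\,dD^i_t.\tag{2}$$

Each player can take the entire stock at any moment. The basic question is whether there is a Markovian equilibrium in which nobody does so.

Nonzero-sum games of singular control have mostly been solved in special low-dimensional models; see e.g. [7, 8, 13, 14]. Common-pool games with linear growth and extraction proportional to the stock go back at least to [19]. The de Finetti game with bounded extraction rates and no environment was studied in [10].

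Chlebicki and Lindensjö [4] allowed singular controls in that game. They found non-trivial equilibria for two players when the slope of the drift exceeds $r$ at large stocks, a condition which makes the one-player value infinite. As in [13], each player extracts at the rate that leaves the other indifferent. Local times enter their equilibria only at discontinuities of the profit rate.

A random environment creates a new difficulty. Suppose $\mu(x,y)\approx m(y)x$ for large $x$. The market value $xg(y)$ of a large untouched stock then has expected rate of return

$$a(y):=m(y)+\frac{Lg(y)}{g(y)}.$$

The condition of [4] corresponds to $a>r$ in every state. An arbitrarily small but rapid price fluctuation violates it (Example 4.4). There are then *bad states*, where $a<r$ and holding the resource loses money in the short run. In those states the players must be kept from pre-empting each other by the prospect of future rents, which they will again have to compete for.

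The aim of the present paper is to determine when this is possible, and with which strategies. Put

$$r_0:=\min_M a,\qquad r_1:=\text{the principal eigenvalue of }L+m.$$

Then $r_0<r_1$ unless $a$ is constant. Our main findings are as follows.

1. For $r\ge r_1$, the one-player value is finite and there is no non-trivial equilibrium (Proposition 2.4).
2. For $r<r_1$ and $d\ge2$, there are non-trivial equilibria with arbitrarily large values, for every $N$ and however severe the bad states are (Theorem 3.3).
3. For $r<r_0$, classical extraction rates suffice. For $r_0<r<r_1$, there is no equilibrium in rates of linear growth if $\{a>r\}$ is connected. In general there is none for $r$ outside a closed null set (Theorem 4.2). No symmetry, continuity or threshold form of the rates is assumed.

The closest work besides [4] is that of Christensen and Oliú [5] on winner-takes-all stopping games. They verify equilibria that combine a stopping rate on a set with a local time on its boundary, the intensity being a jump of the normal derivative. Formula (7) below is the control counterpart of theirs. They also observe that an infinite one-player value is necessary [5, Remark 2.12]. Earlier local time strategies for stopping games appear in [6, 9].

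In the multidimensional theorem of [5], a region where waiting beats stopping is assumed to be given. We prove that in our setting such a region exists whenever the value is infinite. Our non-existence theorem must moreover exclude strategies that react arbitrarily to the controlled stock, an issue which does not arise in stopping games. In contrast to [4], we do not treat general Lipschitz drifts or prices that depend on the stock.

Section 2 formulates the game. Section 3 contains the verification and existence results. Section 4 treats equilibria in rates and gives examples. Section 5 is a case study with an unbounded price. The appendix contains a result on principal eigenvalues.

## 2 Problem formulation and first observations

We write $L=\frac12\Delta+b$ for a smooth Riemannian metric and a smooth vector field $b$. We realize $Y$ as the strong solution of an SDE driven by a finite-dimensional Wiener process $\widetilde W$. Solutions of (1) may live on any filtered space on which $(W,\widetilde W)$ is a Wiener process. After $\tau$, the stock is zero and extraction stops. The exit time of $X$ from $(1/n,n)$ is denoted by $\tau_n$. Positive constants $c,C$ may change from line to line.

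### 2.1 Admissible strategies and non-trivial equilibria

**Definition 2.1 (Admissible profiles).** An admissible profile consists of:

- a possibly empty hypersurface $\Sigma=\{\rho=0\}$, where $\rho:M\to\mathbb R$ is smooth and $|\nabla\rho|=1$ on $\Sigma$;
- for each $i$, a Borel function $\lambda^i$ on $(0,\infty)\times M$;
- for each $i$, a continuous function $\gamma^i$ on $(0,\infty)\times\Sigma$, locally Lipschitz in $x$ uniformly in $y$.

We require $0\le\lambda^i,\gamma^i\le C(1+x)$. With $\ell$ the local time of $\rho(Y)$ at zero, the controls are

$$dD^i_t=\lambda^i(X_t,Y_t)\,dt+\gamma^i(X_t,Y_t)\,d\ell_t.\tag{3}$$

Under Assumption 1 below, (1) and (3) have a solution that is unique in law and strong Markov. Indeed, without the $\lambda^i$ this is a semimartingale SDE with locally Lipschitz coefficients. The $\lambda^i$ are added up to each $\tau_n$ by Girsanov's theorem, and linear growth excludes explosion. We denote the resulting reward (2) by $V_i(x,y)$.

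A *deviation* of player $i$ is any adapted, non-decreasing, right-continuous process $D$ with $D_{0-}=0$ and $\Delta D_t\le X_{t-}$, together with a solution of (1) in which $D^i=D$ and the other players follow (3).

**Definition 2.2 (Equilibrium).** An admissible profile is a *non-trivial equilibrium* if, for every $i$ and $(x,y)$, the value $V_i(x,y)$ is finite and no deviation gives player $i$ more. It is a *rate equilibrium* if also $\gamma^i=0$ for all $i$.

**Remark 2.3.** Lump sums and dependence on the history are allowed in deviations, but not in equilibrium profiles. Linear growth means that the harvesting effort $\lambda^i/x$ is bounded at large stocks. The non-trivial equilibria of [4] for a constant profit rate are rate equilibria in this sense.

### 2.2 Assumptions and basic estimates

The following assumptions hold everywhere except in Section 5.

**Assumption 1.** The function $g>0$ is smooth. The functions $\mu,\sigma$ are smooth on $[0,\infty)\times M$ with bounded first derivatives in $x$, and $\sigma>0$ for $x>0$. Either $\sigma(0,\cdot)>0$ or $\mu(0,\cdot)=0$.

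**Assumption 2.** We have $\mu(x,y)=m(y)x+h(x,y)$, where $m$ is smooth, $h$ is non-decreasing in $x$, and $0\le h\le C(1+x)^\beta$ for some $\beta\in(0,1)$.

Let $X^0$ be the uncontrolled stock with the same $W$ and $Y$, absorbed at $\tau^0$. Let $\mathcal Y$ be the $\sigma$-field generated by the whole path of $\widetilde W$. We use three standard facts.

- **(E1)** Under any extraction $X\le X^0$, and $X^0$ is non-decreasing in $x$.
- **(E2)** $\mathbb E\big[\sup_{s\le t}|X^0_s-x|^2\,\big|\,\mathcal Y\big]\le Cte^{Ct}(1+x)^2$.
- **(E3)** For fixed $t$, both $\sup_{s\le t}X^0_s$ and $\int_0^{t\wedge\tau^0}h(X^0_s,Y_s)\,ds$ tend to zero in probability as $x\downarrow0$.

Here (E1) is the comparison theorem [17, Ch. IX]. The bound (E2) holds because $W$ remains a Wiener process given $\mathcal Y$. For (E3), either zero is a regular boundary, or $|\mu|\le Cx$ and $e^{-Ct}X^0_t$ is a supermartingale.

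We put

$$G(x,y):=xg(y),\qquad \alpha:=a-r,\qquad H:=L+m-r,\qquad \mathcal A:=\tfrac12\sigma^2\partial_{xx}+\mu\partial_x+L,$$

and $\tilde L:=L+\langle\nabla\log g,\nabla\,\cdot\,\rangle$. For a function $f$ on $M$,

$$(\mathcal A-r)(xf)=xHf+hf,\qquad H(gf)=g(\tilde L+\alpha)f.\tag{4}$$

For a smooth connected open set $O\subseteq M$, let $\Gamma(O)$ be the principal Dirichlet eigenvalue of $H$. Thus $H\varphi=\Gamma(O)\varphi$ for some $\varphi$ that is positive in $O$ and zero on $\partial O$. We use the following facts [2, 15].

- The adjoint of $H$ has a positive eigenfunction with the same eigenvalue.
- $\Gamma(O)$ is strictly increasing in $O$ and continuous under smooth deformations.
- If $\Gamma(O)<0$, the maximum principle holds for $H$ in $O$, and the Dirichlet problem is uniquely solvable.

We have $\Gamma:=\Gamma(M)=r_1-r$. Let $\phi$ be the corresponding eigenfunction, normalized by $\min\phi/g=1$. Integrating $Hg=\alpha g$ against the adjoint eigenfunction shows that $r_1$ is an average of $a$ with a positive weight. Hence $r_0<r_1<\max a$ unless $a$ is constant.

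### 2.3 The one-player problem

**Proposition 2.4.** Let $U$ be the supremum of (2) for a single player.

(I) If $r<r_1$, then $U(x,y)=\infty$ for all $x>0$.

(II) If $r\ge r_1$, then $U(x,y)\le x\phi(y)+C(1+x)^\beta$, and there is no non-trivial equilibrium.

*Proof.* For a control $D$, put $n(t):=\mathbb E[e^{-rt}X_t\phi(Y_t)]$. Itô's formula, (4), (E1) and (E2) give

$$n(t)+\mathbb E\int_{[0,t]}e^{-rs}\phi\,dD_s=x\phi(y)+\Gamma\int_0^tn(s)\,ds+\mathbb E\int_0^{t\wedge\tau}e^{-rs}h\phi\,ds.$$

(I) For $D=0$ this yields

$$e^{-rt}\,\mathbb EX^0_t\ge cxe^{\Gamma t}.\tag{5}$$

Taking everything at a late time $t$ therefore gives an arbitrarily large reward.

(II) By Jensen's inequality, the last term above is at most $C\int_0^te^{-(1-\beta)rs}(1+n(s))^\beta ds$. Since $\Gamma\le0$, the right-hand side is at most $x\phi(y)+C(1+\sup_{s\le t}n(s))^\beta$. This first gives $n\le C(1+x)$, and then the bound on $U$, because $g\le\phi$.

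In an equilibrium $V_i\ge G$, since player $i$ can take everything. Hence $NG\le\sum_iV_i\le U$. This fails for large $x$ at a point where $\phi=g$. ∎

## 3 Equilibria with extraction rates on a set and local time on its boundary

We look for equilibria in which extraction takes place only while $Y$ is in a closed set $S$. Our ansatz is that *each* player obtains what a sole owner would obtain by waiting until $T_S:=\inf\{t:Y_t\in S\}$ and then selling everything.

**Definition 3.1 (Extraction sets).** Let $S=\{\rho\le0\}$, with $\rho$ as in Definition 2.1 and $\Sigma\ne\emptyset$, and suppose $O:=M\setminus S$ is connected. We call $S$ an *extraction set* if:

- $\alpha>0$ on $S$;
- $\Gamma(O)<0$;
- the continuous function $v$ with $Hv=0$ in $O$ and $v=g$ on $S$ satisfies $v\ge g$.

The candidate value is

$$V(x,y):=xv(y)+R(x,y),\qquad R(x,y):=\mathbb E_{x,y}\int_0^{T_S\wedge\tau^0}e^{-rt}h(X^0_t,Y_t)v(Y_t)\,dt.\tag{6}$$

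The $N-1$ opponents of a player must cancel both the drift of $V$ on $S$ and its kink along $\Sigma$. With $\partial_n$ the one-sided normal derivative into $O$, this leads to

$$\lambda^*:=\frac{\alpha x+h}{N-1}\,\mathbf 1_S(y),\qquad \gamma^*:=\frac{\partial_n(V-G)}{2(N-1)g}.\tag{7}$$

**Theorem 3.2 (Verification).** If $S$ is an extraction set, then the profile in which every player uses $(\lambda^*,\gamma^*)$ is a non-trivial equilibrium with $V_i=V$.

**Theorem 3.3 (Equilibrium existence).** Suppose $r<r_1$.

(I) If $r\le r_0$, then the rates $\lambda^i=(\alpha x+h)/(N-1)$ form a rate equilibrium with value $G$.

(II) Let $d\ge2$, $y_0\in M$ and $K\ge1$. There is an extraction set, consisting of finitely many disjoint closed balls, for which $v\ge Kg$ on $Z:=\{\alpha\le0\}\cup\{y_0\}$. It does not depend on $N$, $h$ or $\sigma$.

Combining these theorems with Proposition 2.4 gives the following.

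**Corollary 3.4.** Let $d\ge2$. A non-trivial equilibrium exists if and only if $r<r_1$, that is, if and only if the one-player value is infinite. In that case, at every state with $x>0$, the supremum of the symmetric equilibrium values is infinite.

**Remark 3.5.** If $d=1$, one can adjoin to $Y$ an independent Brownian motion on a circle that has no effect on payoffs. This leaves $r_0$ and $r_1$ unchanged, so the corollary covers one-factor models with a public signal. We do not settle the general case $d=1$ without such a signal.

### 3.1 Proof of Theorem 3.2

**Step 1: properties of $V$.** Let $w,w_0\ge0$ vanish on $S$ and solve $Hw=-1$ and $(L-r)w_0=-1$ in $O$. Since $h$ is sublinear, for a large constant $K$ we have

$$(\mathcal A-r)(xw+Kw_0)=-x+hw-K\le-\tfrac12(1+x)\quad\text{for }y\in O.$$

The function $R$ is the increasing limit of the solutions of $(\mathcal A-r)R_n=-hv$ in $(1/n,n)\times O$ with zero boundary values. The maximum principle gives $R_n\le C(xw+Kw_0)$, so

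$$0\le R(x,y)\le C(1+x)\operatorname{dist}(y,S).$$

By interior and boundary Schauder estimates [11, Ch. 6], $R$ is smooth on $(0,\infty)\times\overline O$ and solves the same equation.

By (E1), $R$ is non-decreasing in $x$. By (E3), dominated convergence and Dini's theorem, $R(x,\cdot)\to0$ uniformly as $x\downarrow0$. Hence $V$ is continuous, $V(0,\cdot)=0$, and $0\le V-G\le C(1+x)\operatorname{dist}(y,S)$. In particular, the profile (7) is admissible. Moreover,

$$V_x\ge g,\qquad V_x=g\ \text{ for }y\in S,\qquad(\mathcal A-r)V=(N-1)g\lambda^*\ \text{ for }y\notin\Sigma.\tag{8}$$

**Step 2: deviations.** We can write $V=G+k\rho^+$, with $k$ smooth on $(0,\infty)\times M$ and $k=\partial_n(V-G)$ on $\Sigma$. By Tanaka's formula, Itô's formula therefore holds for $V$ with the additional term

$$\tfrac12k\,d\ell=(N-1)g\gamma^*d\ell.$$

Let one player deviate to $D$. By (8), the extraction of the others cancels this term and the drift $(\mathcal A-r)V\,dt$ exactly. Thus, with $D^c$ the continuous part of $D$ and $t_n:=t\wedge\tau_n$,

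$$V(x,y)=\mathbb E\Big[e^{-rt_n}V(X_{t_n},Y_{t_n})+\int_0^{t_n}e^{-rs}V_x\,dD^c_s+\sum_{s\le t_n}e^{-rs}\big(V(X_{s-},Y_s)-V(X_s,Y_s)\big)\Big].\tag{9}$$

Since $V\ge0$ and $V_x\ge g$, monotone convergence shows that the deviation earns at most $V(x,y)$.

**Step 3: the profile attains $V$.** If nobody deviates, $D$ is continuous and increases only where $V_x=g$. Letting $n\to\infty$ in (9), using (E1) and (E2), gives

$$V(x,y)=\mathbb E\int_0^te^{-rs}g\,dD^i_s+\mathbb E\big[e^{-rt}V(X_t,Y_t)\big].$$

As $V\le C(1+x)$, it suffices to prove

$$\int_0^\infty e^{-rt}\,\mathbb EX_t\,dt<\infty.\tag{10}$$

In $O$ near $\Sigma$ we have $v-g\ge0$ and $H(v-g)=-\alpha g<0$. Hopf's lemma gives $\partial_n(v-g)>0$ on $\Sigma$. With $\kappa:=N/(N-1)>1$, total extraction is at least

$$\kappa X_t\Big(\alpha\mathbf 1_S\,dt+\frac{\partial_n(v-g)}{2g}\,d\ell_t\Big).$$

Put $\psi:=v+\delta w$. The finite variation part of $e^{-rt}X_t\psi(Y_t)$ is bounded above by $e^{-rt}$ times

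$$\Big(h\psi-X_t\big(\delta\mathbf 1_O+(\kappa-1)\alpha g\mathbf 1_S\big)\Big)dt+\tfrac12X_t\big(\delta\,\partial_nw-(\kappa-1)\partial_n(v-g)\big)\,d\ell_t.$$

For small $\delta>0$, the second term is non-positive and the first is at most $(C-cX_t)\,dt$. Since $X\psi\ge0$, taking expectations gives (10). ∎

### 3.2 Proof of Theorem 3.3

(I) Steps 2 and 3 above apply with $S=M$, $V=G$ and no local time. To obtain (10), take for $\psi$ the principal eigenfunction of $H-\kappa\alpha$. Its eigenvalue is negative, because $(H-\kappa\alpha)g=(1-\kappa)\alpha g$ is non-positive and not identically zero.

(II) The idea is to shrink $S$ until waiting for it is almost infinitely valuable.

By Lemma A.1 there are points $y_1,\dots,y_k$ and radii $0<\varepsilon_*<\bar\varepsilon$ with the following properties. For $\varepsilon\le\bar\varepsilon$, the set $S_\varepsilon:=\bigcup_j\overline B(y_j,\varepsilon)$ is a disjoint union of smooth balls that avoids $Z$, and its complement $O_\varepsilon$ is connected. Furthermore,

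$$\Gamma(O_{\varepsilon_*})=0,\qquad\Gamma(O_\varepsilon)<0\ \text{ for }\varepsilon_*<\varepsilon\le\bar\varepsilon.$$

For $\varepsilon>\varepsilon_*$, let $v_\varepsilon>0$ solve $Hv_\varepsilon=0$ in $O_\varepsilon$ with boundary values $g$, and let $c_\varepsilon\ge\min g$ be its maximum on $\overline O_\varepsilon$. Identify the domains by a smooth family of diffeomorphisms. Schauder estimates give a sequence $\varepsilon\downarrow\varepsilon_*$ along which $v_\varepsilon/c_\varepsilon$ converges in $C^2$. The limit $v_*\ge0$ has maximum one, solves $Hv_*=0$ in $O_{\varepsilon_*}$, and has boundary values $g\lim c_\varepsilon^{-1}$.

Let $\varphi^*$ be the adjoint principal eigenfunction on $O_{\varepsilon_*}$. Its eigenvalue is zero, so Green's formula gives

$$\int_{\partial O_{\varepsilon_*}}v_*\,\partial_n\varphi^*=0.$$

Since $\partial_n\varphi^*>0$ by Hopf's lemma, we must have $c_\varepsilon\to\infty$. Since $O_{\varepsilon_*}$ is connected, $v_*>0$ there. Hence $v_\varepsilon\to\infty$ uniformly on the compact set $Z$ along the sequence. Fix $\varepsilon$ with $v_\varepsilon\ge Kg$ on $Z$.

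On the open set $O_\varepsilon\cap\{\alpha>0\}$, formula (4) gives

$$\tilde L(v_\varepsilon/g)=-\alpha v_\varepsilon/g\le0.$$

The boundary of this set lies in $S_\varepsilon\cup Z$, where $v_\varepsilon/g\ge1$. By the minimum principle, $v_\varepsilon\ge g$ everywhere. So $S_\varepsilon$ is an extraction set. ∎

## 4 Equilibria with extraction rates only

We now show that the local time in (7) cannot be replaced by admissible rates. The first result describes an arbitrary rate equilibrium, in any dimension $d\ge1$. Throughout, $p>d+1$ is arbitrary and finite.

**Theorem 4.1 (Structure of rate equilibria).** Every rate equilibrium has the following properties.

(I) All players have the same value $V$, and their rates agree almost everywhere.

(II) $V(x,y)\le C(1+x)$.

(III) There are $x_n\to\infty$ such that $V(x_n,\cdot)/x_n$ converges uniformly to a function $v\in W^{2,p}(M)$ with $v\ge g$. For some non-empty union $P$ of connected components of $\{a>r\}$,

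$$v=g\ \text{ on }P,\qquad Hv=\alpha\mathbf 1_P\,v\ \text{ a.e. on }M.\tag{11}$$

Since $v$ is continuously differentiable, (11) prescribes both $v$ and $\nabla v$ on $\partial P$. The set $P$ cannot be adjusted continuously, so the problem is overdetermined.

**Theorem 4.2 (Non-existence of rate equilibria).** Suppose $r_0<r<r_1$.

(I) If $\{a>r\}$ is connected, there is no rate equilibrium.

(II) In general there is no rate equilibrium unless $r$ belongs to a relatively closed Lebesgue null set $E\subset(r_0,r_1)$ that depends only on $L$, $m$ and $g$. If $a$ has finitely many critical values, then $E$ is finite.

**Remark 4.3.** Exceptional values do occur. Let $g=1$ and $h=0$. Choose a smooth non-constant $v\ge1$ that equals one on a ball, and a smooth $k\ge0$, $k\not\equiv0$, supported in that ball. With $m:=r+k-Lv/v$ there are bad states. Yet the proof of Theorem 3.3(I), with $V=xv$ and $H-\kappa k$, shows that $\lambda^i=kx/(N-1)$ is an equilibrium.

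The linear growth bound in Definition 2.1 is used in an essential way below. We make no claim about rates with unbounded effort.

### 4.1 Proof of Theorem 4.1(I)

We use the theory of strong solutions in [11, Ch. 9] (solvability, interior estimates, Harnack's inequality and the strong maximum principle) and the Itô–Krylov formula [12, Sec. 2.10]. Put $\mathcal A^\lambda:=\mathcal A-\sum_j\lambda^j\partial_x$.

**Step 1: regularity and optimality conditions.** The reward of player $i$ up to $\tau_n$ is the $W^{2,p}$ solution of $(\mathcal A^\lambda-r)f=-g\lambda^i$ in $(1/n,n)\times M$ with zero boundary values. These rewards increase to the finite function $V_i$. Their differences are non-negative solutions of the homogeneous equation, so the convergence is locally uniform by Harnack's inequality. Hence $V_i\in W^{2,p}_{\rm loc}\subset C^1$ for $x>0$, and

$$(\mathcal A^\lambda-r)V_i=-g\lambda^i\quad\text{a.e.}\tag{12}$$

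Deviating by an initial lump sum shows that $\partial_xV_i\ge g$. Abstaining until $\tau_n$, and then resuming, changes the reward by

$$\mathbb E\int_0^{\tau_n}e^{-rt}\lambda^i(\partial_xV_i-g)\,dt\ \ge0.$$

This must vanish for every starting point. It is the strong solution of a Dirichlet problem with source $\lambda^i(\partial_xV_i-g)$, so the source vanishes. Thus

$$\partial_xV_i\ge g,\qquad\lambda^i=0\ \text{ a.e. on }\{\partial_xV_i>g\}.\tag{13}$$

**Step 2: behaviour at zero.** Let $T_n$ be the first time $X$ reaches $n$, and let $x<1$. By (1), the expected extraction before $t\wedge T_1$ is at most

$$x+\mathbb E\int_0^{t\wedge T_1\wedge\tau}\mu^+(X_s,Y_s)\,ds.$$

This tends to zero as $x\downarrow0$, by (E1), (E3) and bounded convergence. The later reward is at most $\max_yV_i(1,y)\,(e^{-rt}+\mathbb P(T_1\le t))$. Letting $x\downarrow0$ and then $t\to\infty$ gives $V_i(0+,y)=0$. The convergence is uniform by Dini's theorem.

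**Step 3: a monotone barrier.** For $x\le n$, let

$$\Phi_n(x,y):=\mathbb E_{x,y}\big[e^{-rT_n}V_1(n,Y_{T_n});\,T_n<\infty\big].$$

This is the expected reward of player 1 after $T_n$. Since $V_1$ is finite and $T_n\to\infty$, we have $\Phi_n\to0$ pointwise. As in Step 1, $\Phi_n$ is a $W^{2,p}_{\rm loc}$ solution of $(\mathcal A^\lambda-r)\Phi_n=0$. It is continuous up to $x=n$, where it equals $V_1$.

We claim that $\Phi_n$ is non-decreasing in $x$. Start equilibrium stocks $X,X'$ at $x<x'\le n$, with the same environment. Drive them by independent Wiener processes until they meet, and let them coincide afterwards. Then $X\le X'$ and $T_n'\le T_n$. Now $V_1$ is increasing in $x$, and $e^{-rt}V_1(X'_t,Y_t)$ is a non-negative supermartingale by (12). Therefore

$$\Phi_n(x,y)\le\mathbb E\big[e^{-rT_n}V_1(X'_{T_n},Y_{T_n});\,T_n<\infty\big]\le\Phi_n(x',y).$$

**Step 4: symmetry.** Fix $\theta>1$ and put $F:=V_1-\theta V_2-\Phi_n$ on $(0,n]\times M$. We have $F\le0$ at $x=n$, and $F\to0$ uniformly as $x\downarrow0$.

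Suppose $F$ has a positive maximum. At any maximum point,

$$\partial_xV_1=\theta\,\partial_xV_2+\partial_x\Phi_n\ge\theta g>g.$$

By (13), $\lambda^1=0$ a.e. near this point, and there $(\mathcal A^\lambda-r)F=\theta g\lambda^2\ge0$. The strong maximum principle shows that the set of maximum points is open. It is also closed, so $F$ is a positive constant, which is impossible.

Thus $V_1\le\theta V_2+\Phi_n$. Letting $n\to\infty$ and $\theta\downarrow1$ gives $V_1\le V_2$. The same argument applies to any two players, so all values equal one function $V$. By (12), all rates equal one function $\lambda$ a.e., and (13) gives

$$(\mathcal A-r)V=(N-1)g\lambda\quad\text{a.e.}\tag{14}$$

∎

### 4.2 Proof of Theorem 4.1(II)

By Proposition 2.4, $\Gamma>0$. Apply the Itô–Krylov formula along the *uncontrolled* stock. From (14), the bound on $\lambda$ and Fatou's lemma, we get

$$e^{-rt}\,\mathbb E_{x,y}V(X^0_t,Y_t)\le V(x,y)+C_t(1+x).\tag{15}$$

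We bound the minimum, the average and the maximum of $V(x,\cdot)$ in turn.

**Step 1: the minimum.** For $x\ge1$ put $\Xi:=X^0_t/x$. By (E2), $\mathbb E\,\Xi^2\le\bar k:=Ce^{Ct}$, where we take $C\ge2$. We claim that $t$ can be fixed so that, for all $x\ge1$ and $y$,

$$e^{-rt}\,\mathbb P_{x,y}(\Xi\ge k)\ge2/k\quad\text{for some }k\in[2,\bar k].\tag{16}$$

If (16) fails, integrating the tail of $\Xi$ over $[0,2]$, $[2,\bar k]$ and $[\bar k,\infty)$ gives $e^{-rt}\mathbb E\,\Xi\le3+2\log\bar k$. This bound is linear in $t$, so it contradicts (5) for large $t$.

Let $\chi(x):=\min_yV(x,y)/x$. Using (15) and (16) at a minimizing $y$, together with the monotonicity of $V$, we obtain

$$\chi(kx)\le\tfrac12\chi(x)+C_t.$$

Hence $\chi$ is bounded along a sequence whose successive ratios lie in $[2,\bar k]$. By monotonicity, $\min_yV(x,y)\le C(1+x)$ for all $x$.

**Step 2: the average.** By (E2) there is $t_0>0$ with $\mathbb P(X^0_{t_0}\ge x/2\mid\mathcal Y)\ge\frac12$ for all $x\ge1$. The transition density of $Y$ at time $t_0$ is bounded below. So (15), at a minimizing $y$, gives

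$$\int_MV(x/2,y')\,dy'\le C(1+x).$$

**Step 3: the maximum.** The expected reward before time one is at most $C(1+x)$. The transition density of $Y$ at time one is bounded above, and (E2) gives $\mathbb P(X^0_1>2^j(1+x)\mid\mathcal Y)\le C4^{-j}$. By the Markov property and (E1),

$$V(x,y)\le C(1+x)+C\sum_{j\ge0}4^{-j}\int_MV\big(2^j(1+x),y'\big)\,dy'\le C(1+x).\qquad∎$$

### 4.3 Proof of Theorem 4.1(III)

Put $u(z,y):=e^{-z}V(e^z,y)$ for $z\ge0$, so that $V_x=u+u_z$. By (13) and part (II),

$$g\le u\le C,\qquad z\mapsto e^z\big(u(z,y)-g(y)\big)\ \text{ is non-decreasing}.\tag{17}$$

Equation (14) becomes

$$Hu+c_2u_{zz}+c_1u_z+c_0u=f,\qquad0\le f\le C,\qquad f=0\ \text{ a.e. on }\{u+u_z>g\}.\tag{18}$$

Here $c_2=\sigma^2/(2x^2)$, $c_0=h/x$ and $c_1=c_2+m+c_0$, with $x=e^z$. These coefficients and $\partial_zc_2$ are bounded, and $c_0\to0$ uniformly as $z\to\infty$. Note that $c_2$ may tend to zero or fail to converge.

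**Step 1: compactness.** Let $\eta$ be a smooth probability density with compact support in $(0,1)$, and put

$$\hat u(z,y):=\int\eta(\zeta)\,u(z+\zeta,y)\,d\zeta.$$

Since $u$ is bounded and $u_z\ge-u$, the integral of $|u_z|$ over any unit interval is bounded. Integrate (18) against $\eta$, and integrate the term $c_2u_{zz}$ by parts once. This shows that $H\hat u(z,\cdot)$ is uniformly bounded. Hence $\hat u(z,\cdot)$ is bounded in $W^{2,p}(M)$, and $\hat u$ is Lipschitz in $(z,y)$.

The function $\hat u$ inherits (17), and for $z\ge1$,

$$e^{-1}(\hat u-g)(z-1,y)\le(u-g)(z,y)\le e\,(\hat u-g)(z,y).\tag{19}$$

**Step 2: choice of scales.** Consider all locally uniform limits on $\mathbb R\times M$ of translates $\hat u(z_n+\cdot,\cdot)$ with $z_n\to\infty$. They form a non-empty compact set that is invariant under translations in $z$. By Zorn's lemma it contains a minimal non-empty closed invariant subset $\mathcal M$.

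Suppose $\omega(z_0,y)=g(y)$ for some $\omega\in\mathcal M$ and some $(z_0,y)$. By (17), the same holds for all $z\le z_0$. A limit of translates of $\omega$ therefore equals $g(y)$ on the whole line $\mathbb R\times\{y\}$. The elements of $\mathcal M$ with this property form a closed invariant set, so by minimality every element has it.

Let $S$ be the closed set of such points $y$. Fix $\omega\in\mathcal M$ and $z_n\to\infty$ with $\hat u(z_n+\cdot,\cdot)\to\omega$. By compactness of $\mathcal M$, the Lipschitz functions $\inf_z\omega(z,\cdot)$ and $\sup_z\omega(z,\cdot)$ both equal $g$ on $S$ and both exceed $g$ off $S$.

**Step 3: relaxed limits.** We use a variant of the method of [1]. Let $\mathcal K\subset M\times\mathbb R$ be the closure of the set of subsequential limits of

$$\big(y_n,\ u(z_n+\zeta_n,y_n)\big),\qquad y_n\in M,\quad(\zeta_n)\text{ bounded}.$$

Let $\underline v(y)$ and $\overline v(y)$ be the minimum and maximum of the fibre of $\mathcal K$ over $y$. These functions are lower and upper semicontinuous, respectively. By (19) and Step 2,

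$$\underline v=\overline v=g\ \text{ on }S,\qquad\underline v>g\ \text{ off }S.$$

We claim that, in the viscosity sense,

$$H\underline v\le0\ \text{ on }M\setminus S,\qquad H\overline v\ge0\ \text{ on }M.\tag{20}$$

Let $\varphi$ be smooth, and suppose $\underline v-\varphi$ has a strict minimum, equal to zero, at the centre $y_*\notin S$ of a closed ball $B$. For $\delta>0$, let $(\zeta_n,y_n)$ minimize

$$u(z_n+\zeta,y)-\varphi(y)+\delta\zeta^2\quad\text{over }\zeta\ge-z_n,\ y\in B.$$

Since $u$ is bounded, $\delta\zeta_n^2\le C$. Let $I_\delta$ be the lower limit of the minimum values as $n\to\infty$. Because $(y_*,\varphi(y_*))\in\mathcal K$, we have $\limsup_{\delta\to0}I_\delta\le0$.

Along a subsequence realizing $I_\delta$, the pairs $(y_n,u(z_n+\zeta_n,y_n))$ converge to some $(y_\delta,\xi_\delta)\in\mathcal K$ with $0\le\xi_\delta-\varphi(y_\delta)\le I_\delta$. By strictness of the minimum, $(y_\delta,\xi_\delta)\to(y_*,\underline v(y_*))$ as $\delta\to0$.

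At the minimizers, $u_z=-2\delta\zeta_n=O(\sqrt\delta)$. Since $\underline v(y_*)>g(y_*)$, we have $u+u_z>g$ there for small $\delta$ and large $n$ in the subsequence. Thus $f=0$ and $u$ is smooth near these points, where also $u_{zz}\ge-2\delta$ and $Lu\ge L\varphi$. Equation (18) gives

$$L\varphi+(m-r)u\le C\sqrt\delta+o(1).$$

Letting $n\to\infty$ and then $\delta\to0$ yields $H\varphi(y_*)\le0$.

The second inequality in (20) is proved in the same way, by maximizing $u-\varphi-\delta\zeta^2$ and using only $f\ge0$. The second derivative test is then replaced by Bony's maximum principle [3]: at a local maximum of a $W^{2,p}$ function $F$, the essential lower limit of $LF+c_2F_{zz}$ is non-positive.

**Step 4: the two limits agree.** First, $S\ne\emptyset$. Otherwise a positive multiple of $\phi$ would touch $\underline v$ from below, and (20) would give $\Gamma\le0$.

Suppose $\theta:=\max\overline v/\underline v>1$. The contact set $\{\overline v=\theta\underline v\}$ is then non-empty, closed and disjoint from $S$. We show that it is open, which contradicts the connectedness of $M$.

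Let $B$ be a small ball around a contact point, with $\overline B\cap S=\emptyset$ and $\Gamma(B)<0$. Suppose $\overline v<\theta\underline v$ somewhere on $\partial B$. By semicontinuity there are distinct continuous functions with $\overline v\le f_1\le f_2\le\theta\underline v$ on $\partial B$. Extend them to solutions of $Hf_j=0$ in $B$. By (20) and the strong maximum principle,

$$\overline v\le f_1<f_2\le\theta\underline v\quad\text{in }B,$$

which is false at the centre. So all small spheres around a contact point lie in the contact set, as required.

Consequently $\underline v=\overline v=:v$, and $u(z_n+\zeta,y)\to v(y)$ locally uniformly. We take $x_n:=e^{z_n}$. By Step 1, $v\in W^{2,p}(M)$.

**Step 5: the equation.** The function $v$ is twice differentiable a.e., so (20) gives $Hv\ge0$ a.e., with equality off $S$. On $S=\{v=g\}$ we have $Hv=Hg=\alpha g$ a.e. In particular, $S\cap\{\alpha<0\}$ is a null set.

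On $\{\alpha>0\}$, the non-negative function $v-g$ satisfies

$$H(v-g)=-\alpha g\mathbf 1_{M\setminus S}\le0.$$

By the strong maximum principle, on each component of $\{\alpha>0\}$ it is either positive or identically zero. So $P:=S\cap\{\alpha>0\}$ is a union of components, and (11) holds. If $P$ were empty, $v$ would be a positive solution of $Hv=0$, contrary to $\Gamma>0$. ∎

### 4.4 Proof of Theorem 4.2

By (4) and (11), a rate equilibrium yields a positive function $f=v/g\in W^{2,p}(M)$ with

$$(\tilde L+q)f=0,\qquad q:=(a-r)\mathbf 1_{M\setminus P}.\tag{21}$$

We use the following observation. *If two bounded potentials $q_1\ge q_2$ both admit positive solutions $f_1,f_2$, then $q_1=q_2$ a.e.* Indeed, $k:=f_2/f_1$ satisfies

$$\tilde Lk+\langle\nabla\log f_1,\nabla k\rangle=(q_1-q_2)k\ge0,$$

so $k$ is constant by the strong maximum principle.

(I) If $\{a>r\}$ is connected, it equals $P$, and $q=-(a-r)^-$. The zero potential admits the solution $1$, so $q=0$ a.e. This contradicts $r>r_0$.

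(II) By Sard's theorem, the critical values of $a$ form a compact null set. Let $I$ be a component of its complement in $(r_0,r_1)$. For $r\in I$, the set $\{a>r\}$ has finitely many components. For $r<r'$ in $I$, the gradient flow of $a$ shows that each of them contains exactly one component of $\{a>r'\}$. The components can therefore be labelled consistently over $I$.

Fix a set of labels, and let $P_r$ and $q_r$ be the corresponding union and potential. Let $r<r'$ be in $I$. Then:

- on $P_{r'}$, both potentials vanish;
- on $P_r\setminus P_{r'}$, we have $q_{r'}=a-r'\le0=q_r$;
- off $P_r$, and in particular on the non-empty open set $\{a<r\}$, we have $q_{r'}<q_r$.

By the observation, (21) has a positive solution for at most one $r\in I$ for each set of labels. Let $E$ consist of these finitely many values from each $I$, together with the critical values in $(r_0,r_1)$. This set has the stated properties. ∎

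### 4.5 Examples

**Example 4.4 (Small price noise).** As in [4, Example 3.6], let $\mu=mx$ with constant $m>r$, and let $\sigma>0$ be constant. With a constant price there is a rate equilibrium for every threshold.

Now let $M=\mathbb R/2\pi\mathbb Z$, $L=\frac k2\partial_{yy}$ and $g=1+\varepsilon\cos y$ with $0<\varepsilon<1$. Then $r_1=m$, and

$$\alpha g=(m-r)(1+\varepsilon\cos y)-\tfrac12k\varepsilon\cos y.$$

If $k\varepsilon>2(m-r)(1+\varepsilon)$, there are bad states and $\{\alpha>0\}$ is an arc. By Theorem 4.2(I), no rate equilibrium remains. The amplitude $\varepsilon$ can be arbitrarily small.

**Example 4.5 (An explicit equilibrium).** On the same circle, let $L=\frac12\partial_{yy}$, $\mu=(r+\frac18)x$ and $g=2+\cos y$, with any $\sigma$ allowed by Assumption 1. Then $\alpha g=(2-3\cos y)/8$, so again there is no rate equilibrium.

Take $O=(-2\pi/3,2\pi/3)$. Then $\alpha>0$ on $S$ and $\Gamma(O)=\frac18-\frac9{32}<0$. In $O$ we have $v=3\cos(y/2)$ and

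$$v-g=\big(2\cos\tfrac y2-1\big)\big(1-\cos\tfrac y2\big)\ge0.$$

Theorem 3.2 gives the equilibrium

$$dD^i_t=\frac{X_t}{N-1}\left(\frac{2-3\cos Y_t}{8(2+\cos Y_t)}\,\mathbf 1_{\{\cos Y_t\le-1/2\}}\,dt+\frac{\sqrt3}{12}\,d\ell_t\right),$$

where $\ell$ is the local time of $Y$ at the two points $\pm2\pi/3$.

## 5 A case study with an unbounded price

Can compactness be dropped from the existence theory? We show that it cannot simply be omitted, using the mean-reverting price of Schwartz [18]. Let

$$dY_t=-Y_t\,dt+d\widetilde W_t\ \text{ on }\mathbb R,\qquad g(y)=e^y,\qquad\mu=mx,\qquad\sigma=\sigma_0x,$$

with constants $m>r$ and $\sigma_0>0$. The bounds in Definition 2.1 are now only required locally uniformly in $y$.

**Theorem 5.1.** In this model the one-player value is infinite for $x>0$, but there is no non-trivial equilibrium, with or without local times.

*Proof.* The first claim holds because $\mathbb E[e^{-rt}X^0_te^{Y_t}]=xe^{(m-r)t}\,\mathbb Ee^{Y_t}\to\infty$.

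Suppose there is a non-trivial equilibrium, and put $F:=\sum_iV_i$. Lump sum deviations show that $F$ is non-decreasing in $x$ and that $F\ge Nxe^y$.

We first show that $F$ grows polynomially in $x$. Fix $y_1\ge0$, start $Y$ at zero, and let $T:=\inf\{t\ge1:Y_t=y_1\}$. For large $K$, the event

$$\Big\{T\le2,\ \sup_{t\le2}|Y_t|\le K,\ \ell_2\le K\Big\}$$

has positive probability. On this event there is a constant $K'$ such that $\log X_t\ge\log x+\sigma_0W_t-K'$ for $t\le2$, as long as $X$ stays above one. Independently, and with positive probability, $\sigma_0W\ge-1$ on $[0,2]$ and $\sigma_0W\ge K'+\log2$ on $[1,2]$.

For $x\ge e^{K'+2}$, these two events together force $X_T\ge2x$. The strong Markov property then gives

$$F(x,0)\ge c(y_1)\,F(2x,y_1).$$

Taking $y_1=0$ shows that $F(x,0)\le C(1+x)^k$ for some $k\ge1$. The same inequality then gives $F(x,y_1)\le C(y_1)(1+x)^k$ for every $y_1\ge0$, with the same $k$.

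Put $\nu:=km+\frac12k(k-1)\sigma_0^2$ and choose $y_1\ge\max\{m+\frac12,\,2\nu+\frac14\}$. Start from $(1,y)$ with $y>y_1$, and let $T$ now be the hitting time of $y_1$.

Above $y_1$ we have $\alpha=m-r+\frac12-y\le0$. By Itô's formula, the total expected reward before $T$ is therefore at most $e^y$. Also, $e^{\nu t+Y_t/2}$ is a supermartingale up to $T$. Hence

$$\mathbb E\,(X^0_T)^k=\mathbb E\,e^{\nu T}\le e^{y/2},$$

and the total expected reward after $T$ is at most $Ce^{y/2}$. Altogether,

$$Ne^y\le F(1,y)\le e^y+Ce^{y/2},$$

which fails for large $y$. ∎

## Appendix A. A result for principal eigenvalues

The two effects behind the following lemma are classical [16]: many well-spread holes act like a solid obstacle, while finitely many shrinking holes become invisible when $d\ge2$.

**Lemma A.1.** Let $d\ge2$, $\Gamma>0$ and $Z=\{\alpha\le0\}\cup\{y_0\}$. There are points $y_1,\dots,y_k$ and radii $0<\varepsilon_*<\bar\varepsilon$ such that:

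(I) for $0<\varepsilon\le\bar\varepsilon$, the balls $\overline B(y_j,\varepsilon)$ are smooth, disjoint and avoid $Z$, and the complement $O_\varepsilon$ of their union is connected;

(II) $\Gamma(O_{\varepsilon_*})=0$, and $\Gamma(O_\varepsilon)<0$ for $\varepsilon_*<\varepsilon\le\bar\varepsilon$.

*Proof.* By (4), $\Gamma(O)$ is also the principal eigenvalue of $\tilde L+\alpha$. Let $\varphi\ge0$ be its eigenfunction, normalized in $L^2$ and extended by zero. Integration by parts gives

$$\Gamma(O)+\tfrac14\|\nabla\varphi\|_2^2\le C,\qquad(\tilde L+\alpha)\varphi\ge\Gamma(O)\varphi\ \text{ as distributions on }M,\tag{22}$$

with $C$ independent of $O$.

Since $\Gamma>0$, the set $M\setminus Z$ is non-empty. For small $\delta$, let $y_1,\dots,y_k$ be a maximal $\delta$-separated subset of $K_\delta:=\{y:\operatorname{dist}(y,Z)\ge\delta\}$, and put $\bar\varepsilon:=\delta/3$. Then (I) holds, with connectedness following from $d\ge2$.

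The balls $B(y_j,\delta)$ cover $K_\delta$ with overlap bounded independently of $\delta$. The eigenfunction $\varphi$ of $O_{\bar\varepsilon}$ vanishes on each $B(y_j,\delta/3)$. The Poincaré inequality on the larger balls therefore gives

$$\int_{K_\delta}\varphi^2\le C\delta^2\|\nabla\varphi\|_2^2.$$

Suppose $\Gamma(O_{\bar\varepsilon})\ge0$ along a sequence $\delta\to0$. By (22) and Rellich's theorem, a subsequence of the eigenfunctions converges in $L^2$ to some $\varphi_0\ge0$ of norm one. This limit vanishes a.e. on $\{\alpha>0\}$, and

$$\tilde L\varphi_0\ge-\alpha\varphi_0\ge0.$$

Testing against the positive invariant density of $\tilde L$ shows that $\tilde L\varphi_0=0$. So $\varphi_0$ is constant, and hence zero, a contradiction. We may therefore fix $\delta$ with $\Gamma(O_{\bar\varepsilon})<0$.

Now keep the centres fixed and let $\varepsilon\downarrow0$. The eigenvalues $\Gamma(O_\varepsilon)$ increase to a finite limit $\Gamma_0$. By (22), a subsequence of the eigenfunctions converges weakly in $W^{1,2}(M)$ to some $\varphi_0\ge0$ of $L^2$-norm one. It solves $(\tilde L+\alpha)\varphi_0=\Gamma_0\varphi_0$ away from the centres.

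For $d\ge2$, smooth functions vanishing near finitely many given points are dense in $W^{1,2}(M)$. The equation thus holds on all of $M$, which gives $\Gamma_0=\Gamma>0$. Since $\varepsilon\mapsto\Gamma(O_\varepsilon)$ is continuous and strictly decreasing, (II) follows. ∎
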